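# A short proof of the classification of sub-Cuntz states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamura classified the sub-Cuntz states of the Cuntz algebra $\mathcal O_n$. He determined when such a state is unique, how it decomposes otherwise, and when two pure ones have equivalent GNS representations. We give a short, self-contained proof of the whole classification for $2\le n\le\infty$. The main observation is that, in each degree, the Riesz vector of a sub-Cuntz state commutes with the parameter of the state.

## 1. The theorem

Let $2\le n\le\infty$, and let $s_i$ be the generators of $\mathcal O_n$ [C], so that $s_i^*s_j=\delta_{ij}1$. For a word $J=j_1\cdots j_k$ put $s_J=s_{j_1}\cdots s_{j_k}$ and $|J|=k$, with $s_\emptyset=1$. The elements $s_Js_K^*$ span a dense subspace of $\mathcal O_n$. Inner products are linear in the second variable.

Let $E_k$ be the closed linear span of $\{s_J:|J|=k\}$. Its elements are called *homogeneous of degree $k$*. For $a,b\in E_k$ the product $a^*b$ is a scalar, which we denote $\langle a,b\rangle$. This makes $E_k$, with its C\*-norm, a Hilbert space with orthonormal basis $(s_J)_{|J|=k}$. Thus $E_k$ is a copy of $E_1^{\otimes k}$, and multiplication of homogeneous elements is the tensor product. The relations give

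$$
E_jE_k\subset E_{j+k},\qquad E_j^*E_k\subset E_{k-j}\ \ (j\le k),\qquad \|ab\|=\|a\|\,\|b\|\ \ (a\in E_j,\ b\in E_k). \tag{1}
$$

Homogeneous unit vectors are isometries, so they can be cancelled on the left.

A *parameter* is a unit vector $z=\sum z_Js_J\in E_m$ with $m\ge1$. A *sub-Cuntz state by $z$* is a state $\omega$ with $\omega(s_J)=\overline{z_J}$ whenever $|J|=m$. Let $S(z)$ be the set of these states.

A parameter is *primitive* (or nonperiodic) if it is not a $p$-th power of a parameter for any $p\ge2$. Every parameter is a power of a primitive one. Since scalars have roots, multiplication by a scalar of modulus one preserves primitivity.

For a parameter $x\in E_m$ and a word $M$ of length $jm$, let $x_M$ be the coefficient of $s_M$ in $x^j$. It is the product of the coefficients of $x$ at the $j$ consecutive blocks of $M$, and $x_\emptyset=1$.

**Theorem** (Kawamura [K1]). *Let $x$ be a primitive parameter of degree $m$.*

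**(a)** *$S(x)$ consists of exactly one state $\omega_x$. This state is pure, and*

$$
\omega_x(s_Js_K^*)=
\begin{cases}
\displaystyle\sum_{|L|=r}\overline{x_{JL}}\,x_{KL} & \text{if } |J|\equiv|K|\equiv-r \pmod m,\quad 0\le r<m,\\[2mm]
0 & \text{if } |J|\not\equiv|K| \pmod m.
\end{cases}
$$

**(b)** *Let $p\ge1$ and $\zeta=e^{2\pi i/p}$. Then $S(x^p)$ is the set of convex combinations $\sum_{j=1}^p a_j\,\omega_{\zeta^jx}$, and the coefficients $a_j$ are unique.*

*Consequently, for any parameter $z$, the set $S(z)$ is nonempty, and it is a single point if and only if $z$ is primitive. A state in $S(z)$ is pure if and only if it equals $\omega_w$ for some primitive $w$, and then $z$ is a power of $w$.*

**(c)** *Let $y$ be a primitive parameter of any degree. The GNS representations of $\omega_x$ and $\omega_y$ are unitarily equivalent if and only if $x=fg$ and $y=gf$ for some homogeneous unit vectors $f,g$.*

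In (c), degree $0$ is allowed and gives the case $x=y$. The theorem comprises Fact 1.3, Theorems 1.4, 1.5 and 1.7, and Corollary 1.6 of [K1]. In (a), the cases $r=0$ and $r>0$ are the first and third lines of formula (1.3) of [K1].

## 2. Previous work and what is new

Sub-Cuntz states were introduced by Bratteli and Jorgensen [BJ]. Kawamura [K1] proved the theorem for finite $n$ and outlined the case $n=\infty$ in an appendix. His later papers [K2, K3] quote the result, and I know of no other complete proof.

Two general theories are nearby.

- Fowler [F] and Fowler–Laca [FL] parametrize the extensions of periodic pure states of the gauge-invariant subalgebra by measures on the circle. Part (b) is in this spirit.
- For finitely correlated states, irreducibility and equivalence can be reduced to finite-dimensional problems [BJKW, DKS]; see [BE] for a recent treatment. That route needs the general reduction and then a solution of the resulting problems. Also, sub-Cuntz states on $\mathcal O_\infty$ need not be finitely correlated [K1, Proposition C.2].

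**What is new here is the proof.** Like Kawamura, we start from the invariance $\varphi(u^*bv)=\varphi(b)$ of a matrix coefficient between fixed vectors. He writes it in coordinates and extracts factorizations of $u$ and $v$. We instead show that the Riesz vector $f$ of $\varphi$ on $E_k$, viewed as an element of the algebra, satisfies $uf=fv$ (Lemma 1). This identifies $f$ itself and so treats primitive and periodic parameters together. It removes the following parts of the original argument.

| Ingredient in [K1] | Here |
|---|---|
| Matricization of tensors and comparison of operator and Hilbert–Schmidt norms (2.5, 2.6, 2.8) | One inner product |
| Case analysis of mixed moments (2.7) | Identity (3) |
| Freeness of the projective tensor semigroup and three quoted theorems on words (A.3–A.6) | One induction on degree |
| Vanishing of cross terms between the components of a periodic state (3.1) | Not needed |
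| Separate equivalence proofs for equal and unequal degrees (§3.3) | One argument |
| Prior classification of Cuntz states (Appendix B) and extension of pure states (2.1) | Not needed; Cuntz states are the case $m=1$ |

We assume only the GNS construction, the irreducibility of the GNS representation of a pure state, weak\* compactness of the state space, and elementary Hilbert space theory.

The other ingredients are known, and we prove them again. Observations (2) and (3) appear in [K1, 2.3 and 2.4], the first following [BJ]. Lemma 2 is the tensor form of Levi's lemma on words; compare [K1, A.2]. Lemma 3 is the tensor form of the classical description of commuting words [L, §1.3], and is an easy homogeneous case of Bergman's centralizer theorem [B].

## 3. The proof

We omit the symbol for a representation when an element acts on a vector.

### Two observations

Let $z$ be a parameter and let $\omega$ be a state with GNS vector $\Omega$. Then

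$$
\omega\in S(z)\iff\omega(z)=1\iff z\Omega=\Omega. \tag{2}
$$

Indeed, the first condition gives $\omega(z)=\sum|z_J|^2=1$. The second gives $\|z\Omega-\Omega\|^2=2-2\operatorname{Re}\omega(z)=0$. The third gives $\omega(s_J)=\omega(z^*s_J)=\overline{z_J}$ for $|J|=\deg z$.

When these conditions hold, (1) shows that

$$
s_Js_K^*\,\Omega=b\,\Omega,\qquad\text{where } b=s_Js_K^*z^{|K|}\text{ is homogeneous.} \tag{3}
$$

So a state in $S(z)$ is determined by its values on homogeneous elements, and the spaces $E_k\Omega$ span a dense subspace of its GNS space.

### Three lemmas

**Lemma 1.** *Let $u,v$ be parameters of the same degree, and suppose that $u\xi=\xi$ and $v\eta=\eta$ in some representation. Put $\varphi(b)=\langle\xi,b\eta\rangle$. For $k\ge0$, let $f\in E_k$ be the vector with $\varphi(b)=\langle f,b\rangle$ for all $b\in E_k$. Then $uf=fv$.*

*Proof.* By (1), $u^*fv\in E_k$. Therefore

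$$
\langle uf,fv\rangle=\langle f,u^*fv\rangle=\varphi(u^*fv)=\langle u\xi,fv\eta\rangle=\varphi(f)=\|f\|^2 .
$$

Since $\|uf\|=\|fv\|=\|f\|$, it follows that $\|uf-fv\|^2=0$. ∎

**Lemma 2.** *Let $a,b,c,d$ be nonzero homogeneous elements with $ab=cd$, $\|a\|=1$ and $\deg a\le\deg c$. Then $c=ag$ for some homogeneous $g$.*

*Proof.* Put $g=a^*c$. Then $c-ag$ is homogeneous, and $(c-ag)d=(1-aa^*)ab=0$. By (1), $c=ag$. ∎

**Lemma 3.** *Let $x$ be primitive and $p\ge1$. Every homogeneous element commuting with $x^p$ is a scalar multiple of $x^j$ for some $j\ge0$.*

*Proof.* Put $z=x^p$, and let $w$ be a parameter of least degree commuting with $z$. Applied to $wz=zw$, Lemma 2 gives $z=wh$ with $h$ homogeneous.

Let $f\ne0$ be homogeneous of positive degree and commute with $z$. Then $\deg w\le\deg f$ and $w(hf)=fz$, so $f=wg$ by Lemma 2. Cancelling $w$ in $wgz=zwg=wzg$ shows that $g$ commutes with $z$. By induction on the degree, every homogeneous element commuting with $z$ is a scalar multiple of a power of $w$.

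This applies to $x$. Since $x$ is primitive, it is a scalar multiple of $w$ itself. ∎

### A state in $S(x^p)$ is determined by its values on powers of $x$

Let $x$ be primitive of degree $m$, and let $\omega\in S(x^p)$ have GNS vector $\Omega$. Apply Lemma 1 with $u=v=x^p$ and $\xi=\eta=\Omega$. The vector representing $\omega$ on $E_k$ commutes with $x^p$, so by Lemma 3 it is a scalar multiple of a power of $x$. Hence, for $b\in E_k$,

$$
\omega(b)=
\begin{cases}
\omega(x^j)\,\langle x^j,b\rangle & \text{if } k=jm,\\
0 & \text{if } m\nmid k.
\end{cases} \tag{4}
$$

Together with (3), this proves:

$$
\text{Two states in } S(x^p) \text{ that agree on all powers of } x \text{ are equal.} \tag{5}
$$

### Proof of (a)

*Existence.* Choose a unit vector $c\in E_m$ with $c^*x=0$, and a unit vector $\xi$ in any unital representation. The vectors $\xi_j=x^jc\,\xi$ are orthonormal, and $x\xi_j=\xi_{j+1}$. So the vector state of $N^{-1/2}(\xi_1+\dots+\xi_N)$ takes the value $1-1/N$ at $x$. A weak\* cluster point of these states lies in $S(x)$, by (2).

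*Uniqueness.* By (2), every state in $S(x)$ takes the value $1$ on all powers of $x$. Apply (5) with $p=1$.

*Purity.* Suppose $\omega_x=t\rho+(1-t)\sigma$ for states $\rho,\sigma$ and $0<t<1$. Since $|\rho(x)|,|\sigma(x)|\le1$, both numbers equal $1$. By uniqueness, $\rho=\sigma=\omega_x$.

*The formula.* If $|J|\not\equiv|K|\pmod m$, then $s_Js_K^*x^{|K|}$ lies in some $E_k$ with $m\nmid k$. So $\omega_x(s_Js_K^*)=0$ by (3) and (4).

Otherwise write $|J|+r=jm$ and $|K|+r=km$. Both $s_J^*x^j$ and $s_K^*x^k$ lie in $E_r$, and (2) gives

$$
\omega_x(s_Js_K^*)=\omega_x\big((x^j)^*s_Js_K^*x^k\big)=\langle s_J^*x^j,\,s_K^*x^k\rangle=\sum_{|L|=r}\overline{x_{JL}}\,x_{KL}.\qquad∎
$$

### Proof of (b)

Put $\omega_j=\omega_{\zeta^jx}$. By (2), $\omega_j(x^k)=\zeta^{-jk}$ for all $k\ge0$. Taking $k=p$ shows that every convex combination of the $\omega_j$ lies in $S(x^p)$.

Conversely, let $\omega\in S(x^p)$ have GNS vector $\Omega$. On the span of $\Omega,x\Omega,\dots,x^{p-1}\Omega$, the isometry $x$ acts as a unitary whose $p$-th power is the identity. Hence $\Omega$ is an orthogonal sum $\Omega_1+\dots+\Omega_p$ with $x\Omega_j=\zeta^{-j}\Omega_j$. The numbers $a_j=\|\Omega_j\|^2$ sum to $1$, and

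$$
\omega(x^k)=\sum_{j=1}^p a_j\zeta^{-jk}=\sum_{j=1}^p a_j\,\omega_j(x^k)\qquad(k\ge0).
$$

By (5), $\omega=\sum a_j\omega_j$. In any such decomposition, Fourier inversion gives $a_j=p^{-1}\sum_{k=0}^{p-1}\zeta^{jk}\omega(x^k)$, so the coefficients are unique.

Thus $S(x^p)$ is a single point exactly when $p=1$, and its pure states are exactly the $\omega_j$. Finally, suppose that $w$ is primitive and $\omega_w\in S(z)$. Since $\omega_w(z)=1$, formula (4) gives $\deg z=j\deg w$ and $\langle w^j,z\rangle=1$ for some $j$. So $z=w^j$. ∎

### Proof of (c)

Suppose that $x=fg$ and $y=gf$. Let $\eta$ be the GNS vector of $\omega_y$. Then $xf\eta=fy\eta=f\eta$, so by (2) and (a) the unit vector $f\eta$ induces the state $\omega_x$. It is cyclic, because $\omega_y$ is pure. Hence the two GNS representations are equivalent.

Conversely, suppose that they are equivalent. Then one representation contains cyclic unit vectors $\xi,\eta$ with $x\xi=\xi$ and $y\eta=\eta$. Put $l=\deg y$. By symmetry we may assume $m\le l$. Write $\operatorname{lcm}(m,l)=pm=ql$.

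By (3), the spaces $E_k\eta$ span a dense subspace. So there is a least $k$ such that $\varphi(b)=\langle\xi,b\eta\rangle$ is not identically zero on $E_k$. We have $k<m$, because $\varphi(b)=\varphi(x^*b)$ and $x^*E_k\subset E_{k-m}$ for $k\ge m$.

After normalization, Lemma 1 gives a unit vector $f\in E_k$ with

$$
f\,y^q=x^pf=x\,(x^{p-1}f).
$$

By Lemma 2, $x=fg$ for some homogeneous $g$, and $\|g\|=1$ by (1). Then $fy^q=(fg)^pf=f(gf)^p$, so

$$
y^q=(gf)^p .
$$

Thus the parameter $gf$, of degree $m$, commutes with $y^q$. By Lemma 3, $l$ divides $m$. Since $m\le l$, we get $m=l$ and $p=q=1$. Therefore $y=gf$. ∎

**Remark.** The proof uses neither the finiteness of $n$ nor the relation $\sum_i s_is_i^*=1$. It therefore applies without change to the Toeplitz–Cuntz algebras as well.

## References

[B] G. M. Bergman, *Centralizers in free associative algebras*, Trans. Amer. Math. Soc. 137 (1969), 327–344.

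[BE] A. Brothier and D. E. Evans, *Representations of the infinite Cuntz algebra*, arXiv:2610.08094.

[BJ] O. Bratteli and P. E. T. Jorgensen, *Iterated function systems and permutation representations of the Cuntz algebra*, Mem. Amer. Math. Soc. 139 (1999), no. 663.

[BJKW] O. Bratteli, P. E. T. Jorgensen, A. Kishimoto and R. F. Werner, *Pure states on $\mathcal O_d$*, J. Operator Theory 43 (2000), 97–143.

[C] J. Cuntz, *Simple C\*-algebras generated by isometries*, Comm. Math. Phys. 57 (1977), 173–185.

[DKS] K. R. Davidson, D. W. Kribs and M. E. Shpigel, *Isometric dilations of non-commuting finite rank $n$-tuples*, arXiv:math/0411521.

[F] N. J. Fowler, *States of Toeplitz–Cuntz algebras*, arXiv:funct-an/9702019.

[FL] N. J. Fowler and M. Laca, *Endomorphisms of $\mathcal B(\mathcal H)$, extensions of pure states, and a class of representations of $\mathcal O_n$*, arXiv:funct-an/9709004.

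[K1] K. Kawamura, *Classification of sub-Cuntz states*, arXiv:1408.1178.

[K2] K. Kawamura, *Pure states on Cuntz algebras arising from geometric progressions*, arXiv:1509.07581.

[K3] K. Kawamura, *An invariant of states on Cuntz algebras*, arXiv:1610.01818.

[L] M. Lothaire, *Combinatorics on Words*, Encyclopedia of Mathematics and its Applications 17, 1983.
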